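\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Two or Infinitely Many Twisted Reeb Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Twisted Rabinowitz--Floer homology detects a closed Reeb orbit that is invariant under a given cyclic symmetry. We count such symmetric orbits without any convexity or nondegeneracy assumption. For a free cyclic symmetry of a contact form on a rational homology three-sphere, we show that there are exactly two or infinitely many. Thus every Reeb flow on a three-dimensional lens space, tight or overtwisted, has two or infinitely many simple orbits generating the fundamental group. This answers a question of Abreu, Liu and Macarini in dimension three. On general closed three-manifolds, one symmetric orbit always forces a second if and only if the order of the symmetry is a prime power. In higher dimensions, we show that a quaternionic time reversal of a star-shaped hypersurface forces infinitely many symmetric orbits.
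\end{abstract}

\tableofcontents

\section{Introduction}

When collisions in planar problems of celestial mechanics are regularised, the energy hypersurfaces appear as quotients by a finite symmetry. Typical examples are $\mathbb{RP}^3$ and $\mathbb{RP}^3\#\mathbb{RP}^3$, see \cite[Sections~1 and~5.2]{Bah}. One would like to know how many periodic orbits respect this symmetry.

Let $(\Sigma,\alpha)$ be a closed connected contact manifold. By a \emph{symmetry of order $m$} we mean a diffeomorphism $\varphi$ with $\varphi^*\alpha=\alpha$ which generates a free action of $\Z_m$, $m\geq 2$. A \emph{symmetric orbit} is a simple closed Reeb orbit whose image is invariant under $\varphi$. Orbits with the same image are identified. The symmetric orbits are the images of the twisted Reeb orbits of \cite{Bah}. This is our main result.

\begin{theorem}\label{thm:main}
Let $(\Sigma,\alpha)$ be a closed connected contact three-manifold with $b_1(\Sigma)=0$ and let $\varphi$ be a symmetry of any order. Then there are exactly two or infinitely many symmetric orbits. In particular, every contact form on a three-dimensional lens space has exactly two or infinitely many simple closed Reeb orbits generating the fundamental group.
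\end{theorem}

Theorem \ref{thm:main} should be compared with two earlier results.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{ALM}}]\label{thm:ALM}
A star-shaped hypersurface in $\C^n$, $n\geq 2$, invariant under a free unitary $\Z_m$-action has a symmetric orbit. If it is dynamically convex, it has at least two.
\end{theorem}

For even $m$ the existence statement is due to B\"ahni \cite{Bah}, and for $m=2$ the multiplicity statement is due to Liu and Zhang, see \cite{ALM} for the history. Abreu, Liu and Macarini ask whether there are always at least $n$ symmetric orbits. Theorem \ref{thm:main} gives a positive answer for $n=2$, and it applies to every contact structure.

\begin{theorem}[{\cite{CGHHL}, \cite[Theorem~1.1]{TI}}]\label{thm:two}
Every Reeb flow on a closed connected three-manifold has exactly two or infinitely many simple closed orbits.
\end{theorem}

Here \cite{CGHHL} treats the case of torsion first Chern class. Theorem \ref{thm:two} carries no information on homotopy classes, and there can be infinitely many closed orbits of which only two are symmetric, see Example \ref{ex:ellipsoid}. Note also that for composite $m$, generating the fundamental group is a stronger requirement than being noncontractible. For flows which reduce to a map of an annulus, dichotomies of the type of Theorem \ref{thm:main} follow from the refinements of Franks' theorem in \cite{Kan,LWY}.

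We deduce Theorem \ref{thm:main} from a description of all three-dimensional Reeb flows with finitely many symmetric orbits.

\begin{theorem}[Structure]\label{thm:structure}
Let $\varphi$ be a symmetry of a closed connected contact three-manifold $(\Sigma,\alpha)$ with only finitely many symmetric orbits. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are exactly two simple closed Reeb orbits, and both are symmetric.
\item The symmetric orbits are in bijection with the fixed points of an orientation preserving homeomorphism $\overline\varphi$ of a closed oriented surface $B$, possibly disconnected or empty. It satisfies $\overline\varphi^m=\mathrm{id}$, preserves every component of $B$, and is the identity on none of them.
\end{enumerate}
\end{theorem}

The components of $B$ are bases of Seifert fibred submanifolds of $\Sigma$, so the topology of $\Sigma$ controls $B$. The proof depends on the recent theorem that every three-dimensional Reeb flow has a Birkhoff section \cite{BS}. We remove all symmetric orbits, together with a nonsymmetric one, and examine which pieces of the Nielsen--Thurston decomposition can be invariant. Nielsen--Thurston theory has been applied to Reeb flows before, for instance in \cite{CDR}. Our treatment of Dehn twists follows the use of annular coverings by Le Calvez \cite{LeC}.

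A second consequence of Theorem \ref{thm:structure} is a forcing result. It is a Reeb analogue of a phenomenon found by Conner and Floyd for periodic maps \cite{CF}.

\begin{theorem}[Forcing]\label{thm:forcing}
Let $\varphi$ be a symmetry of order $m$ of a closed connected contact three-manifold. If $m$ is a prime power, then the existence of one symmetric orbit implies the existence of a second. For every $m$ which is not a prime power, there is an example with exactly one symmetric orbit.
\end{theorem}

We do not settle the question of Abreu, Liu and Macarini for $n\geq 3$. We can, however, prove the following result, valid in all dimensions, when there are additional symmetries.

\begin{theorem}\label{thm:higher}
Let $\Sigma\subseteq\C^n$ be a smooth compact star-shaped hypersurface with a unitary symmetry $\varphi$. Let $\Gamma$ be a finite group preserving $\Sigma$, each element of which is either unitary and commutes with $\varphi$, or antiunitary and conjugates $\varphi$ to $\varphi^{-1}$. If there are only finitely many symmetric orbits, then the lengths of the $\Gamma$-orbits in the set of symmetric orbits have greatest common divisor one.

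In particular, if $n$ is even and $\Sigma$ is invariant under $\varphi=e^{2\pi i/m}$ and under an antiunitary map $j$ with $j^2=-1$, then $\Sigma/\Z_m$ has infinitely many simple closed Reeb orbits generating its fundamental group.
\end{theorem}

The proof combines Smith theory with a uniform bound on the lifetime of homology classes. This combination goes back to Shelukhin \cite{She}, and it was applied to dynamically convex Reeb flows by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. Time reversal also plays an essential role in the recent proof that Riemannian spheres have infinitely many closed geodesics \cite{Ope}. In Theorem \ref{thm:higher} nothing is assumed about indices or about the nonsymmetric orbits.

In Section \ref{sec:surface} we collect the results on surface dynamics that we need. In Section \ref{sec:three} we prove Theorem \ref{thm:structure}. Section \ref{sec:dual} sets up a Morse theory for twisted orbits on star-shaped hypersurfaces. In Section \ref{sec:applications} we prove Theorems \ref{thm:main}, \ref{thm:forcing} and \ref{thm:higher}, and in Section \ref{sec:further} we indicate the limits of the methods.

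\section{Surface Dynamics of Reeb Flows}\label{sec:surface}

This section contains only known material. We first pass from a flow to a surface map. Then we recall which periodic orbits of that map are detected by its isotopy class.

\subsection{Birkhoff Sections}

\begin{definition}[Birkhoff Section]
A Birkhoff section of a flow on a closed three-manifold is an immersed compact surface with the following properties. Its boundary covers closed orbits, its interior is embedded in the complement of these orbits and transverse to the flow, and every sufficiently long orbit segment meets it.
\end{definition}

\begin{theorem}[\cite{BS}]\label{thm:birkhoff}
Every Reeb flow on a closed three-manifold has a Birkhoff section.
\end{theorem}

Let $(M,\alpha)$ be a closed connected contact three-manifold. Fix a Birkhoff section and a finite union $K$ of closed orbits containing its boundary. Let $S$ be a component of the part of the section outside $K$. Then $S$ is a closed oriented surface with finitely many punctures, and
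\[
N:=M\setminus K
\]
is the mapping torus of the first return map $f\colon S\to S$. Put $\lambda:=\alpha|_S$. Then $d\lambda$ is an area form, and if $\tau$ denotes the return time,
\begin{equation}\label{eq:exact}
f^*\lambda-\lambda=d\tau .
\end{equation}

Assume that $\chi(S)<0$. A complete hyperbolic metric of finite area identifies the universal covering of $S$ with the open disc $\D$. This disc is also the space of orbits of the lifted flow in the universal covering of $N$. Hence $\pi_1(N)$ acts on $\D$ by lifts of powers of $f$. By Nielsen's theorem, the action extends to an orientation preserving action on $\overline{\D}$, and the action on $\partial\D$ depends only on the isotopy class of $f$, see \cite{HT}.

\begin{definition}[Realised Class]
A nontrivial element $\gamma\in\pi_1(N)$ is realised if it fixes a point of $\D$. Equivalently, $\gamma$ or $\gamma^{-1}$ is freely homotopic in $N$ to an iterate of a closed orbit.
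\end{definition}

Brouwer's fixed point theorem gives a first criterion.

\begin{lemma}\label{lem:brouwer}
If $\gamma\in\pi_1(N)$ has a periodic point of minimal period greater than one on $\partial\D$, then $\gamma$ is realised.
\end{lemma}

\begin{proof}
An orientation preserving circle homeomorphism with such a point has no fixed point. So any fixed point of $\gamma$ in $\overline{\D}$ lies in $\D$.
\end{proof}

\subsection{The Nielsen--Thurston Decomposition}

\begin{theorem}[{Nielsen--Thurston, \cite[Chapter~13]{FM}}]\label{thm:NT}
The map $f$ is isotopic to a homeomorphism $F$ preserving a finite family of disjoint essential nonperipheral annuli, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every component of the complement has negative Euler characteristic, and the first return map of $F$ to it is periodic or pseudo-Anosov.
\item If a power of $F$ is the identity on the components adjacent to an annulus of the family, then it is a nonzero power of the Dehn twist on that annulus.
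\end{enumerate}
\end{theorem}

In (ii) the power of $F$ is understood to be positive. This property holds when the family is minimal, since otherwise the annulus could be omitted. We identify $N$ with the mapping torus of $F$, and we call the suspension flow of $F$ the \emph{model flow}.

\begin{theorem}[{Isotopy Stability, \cite{Boy94,Boy99}}]\label{thm:stable}
The class of a closed orbit of the model flow through a regular interior point of a pseudo-Anosov component is realised.
\end{theorem}

Finally, we need the topological form of the Poincar\'e--Birkhoff theorem.

\begin{theorem}[{Ker\'ekj\'art\'o, see \cite{Gui}}]\label{thm:PB}
Let $g$ be a homeomorphism of the closed annulus which is isotopic to the identity and has a lift moving the two boundary lines in opposite directions. If $g$ has no fixed point, then some essential simple closed curve is disjoint from its image.
\end{theorem}

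\section{Twisted Reeb Orbits in Dimension Three}\label{sec:three}

In this section we prove Theorem \ref{thm:structure}. We first cut the quotient manifold into pieces and decide which of them can have a connected preimage. Then we construct the surface $B$.

\subsection{Full Pieces}

Let $M:=\Sigma/\Z_m$ with the induced contact form, and let $\rho\colon\pi_1(M)\to\Z_m$ be the monodromy of the covering. We also write $\rho$ for its pullback to $\pi_1(N)$.

\begin{definition}[Full Subset]
A connected submanifold $A\subseteq M$ is full if its preimage in $\Sigma$ is connected, that is, if $\rho(\pi_1(A))=\Z_m$.
\end{definition}

Symmetric orbits correspond bijectively to full simple closed orbits in $M$. A connected submanifold containing a full one is full.

Suppose that there are only finitely many symmetric orbits. If all simple closed orbits in $\Sigma$ are symmetric, then Theorem \ref{thm:two} gives alternative (a) of Theorem \ref{thm:structure}. For the rest of this section we assume that some simple closed orbit is not symmetric. Theorem \ref{thm:two} provides two simple closed orbits in $M$, one of which we may take not to be full. Thus $\Sigma$ has at least three simple closed orbits, and hence $\Sigma$ and $M$ have infinitely many.

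We can therefore choose the link $K$ of Section \ref{sec:surface} such that
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item $K$ contains every full simple closed orbit,
\item $K$ contains a simple closed orbit which is not full,
\item $\chi(S)<0$.
\end{enumerate}
If an iterate of an orbit is mapped by $\rho$ to a generator, then so is the orbit itself. Hence (K1) implies that
\begin{equation}\label{eq:none}
\text{no $\gamma\in\pi_1(N)$ such that $\rho(\gamma)$ generates $\Z_m$ is realised.}
\end{equation}

Theorem \ref{thm:NT} cuts $M$ along tori into connected \emph{pieces} of four types.
\begin{itemize}
\item \emph{Tubes}: tubular neighbourhoods of the components of $K$.
\item \emph{Annular pieces}: suspensions of the annuli.
\item \emph{Pseudo-Anosov pieces}: suspensions of the pseudo-Anosov components, with the tubes removed.
\item \emph{Seifert pieces}: suspensions of the periodic components, with the tubes removed. They are Seifert fibred by the orbits of the model flow.
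\end{itemize}
Each cutting torus has a piece of one of the first two types on one side and a piece of one of the last two types on the other.

\begin{lemma}\label{lem:pA}
No pseudo-Anosov piece is full.
\end{lemma}

\begin{proof}
Suppose that the suspension of a pseudo-Anosov component is full. Its preimage in $\Sigma$ is connected, and the lifted model flow on it is again the suspension of a pseudo-Anosov map. This flow is topologically transitive \cite[Chapter~14]{FM}. Choose a regular interior point $z$ of the preimage. There are arbitrarily long orbit segments which start arbitrarily close to $z$ and end arbitrarily close to $\varphi(z)$.

The projection of such a segment to $M$ almost closes up at a regular point. By the closing lemma for pseudo-Anosov maps, the resulting loop is freely homotopic to a closed orbit of the model flow through a regular interior point. Its class $\gamma$ has monodromy $\varphi$ and is realised by Theorem \ref{thm:stable}. This contradicts \eqref{eq:none}.
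\end{proof}

The next lemma is where the exactness \eqref{eq:exact} is used.

\begin{lemma}\label{lem:annular}
No annular piece is full.
\end{lemma}

\begin{proof}
Suppose that the suspension of the annulus $A$ is full, and let $k\geq 1$ be minimal with $F^k(A)=A$. The fundamental group of the piece is generated by the core $c$ of $A$ and an element $\gamma$ which acts on $\D$ as a lift of $f^k$. The element $c$ is a hyperbolic isometry, with fixed points $c^\pm\in\partial\D$.

\emph{Case 1: $F^k$ exchanges the sides of $A$.} Then $\gamma c\gamma^{-1}=c^{-1}$, and so $2\rho(c)=0$. If $\rho(\gamma)$ does not generate $\Z_m$, it generates a subgroup of index two which does not contain the element $\rho(c)$ of order two. This subgroup has odd order, and therefore $\rho(\gamma c)$ generates $\Z_m$. Both $\gamma$ and $\gamma c$ exchange $c^+$ and $c^-$, so both are realised by Lemma \ref{lem:brouwer}. This contradicts \eqref{eq:none}.

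\emph{Case 2: $F^k$ preserves the sides of $A$.} Then $\gamma$ commutes with $c$ and induces a homeomorphism, isotopic to the identity, of the closed annulus
\[
\mathbb{A}:=\big(\overline{\D}\setminus\{c^+,c^-\}\big)/\langle c\rangle .
\]
Let $r_1,r_2$ be the translation numbers of $\gamma$ on the two arcs of $\partial\D\setminus\{c^\pm\}$, measured in units of $c$.

We claim that $r_1\neq r_2$. The adjacent pieces are full, so they are Seifert pieces by Lemma \ref{lem:pA}. Choose $l\geq 1$ such that $F^{kl}$ is the identity on the components adjacent to $A$. For $i=1,2$, consider the lifted component on the $i$-th side of the axis of $c$, and the lift of $F^{kl}$ which is the identity on it. On $\partial\D$ this lift agrees with $\gamma^lc^{-a_i}$ for some $a_i\in\Z$. It fixes the limit set of the lifted component, which meets the $i$-th open arc. Thus $r_i=a_i/l$. Up to sign, $a_1-a_2$ is the exponent of the Dehn twist, which is nonzero by Theorem \ref{thm:NT}. This proves the claim.

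The pairs $(p,q)\in\Z^2$ with $q>0$ and $p/q$ strictly between $r_1$ and $r_2$ are the lattice points of an open cone. They represent every residue class modulo $m$. Since the piece is full, we can choose such a pair for which
\[
\eta:=\gamma^qc^{-p}
\]
is mapped by $\rho$ to a generator. The element $\eta$ moves the two boundary arcs in opposite directions, and by \eqref{eq:none} it has no fixed point in $\D$.

Since $\mathbb{A}$ is compact, only finitely many of the maps $\eta c^{a}$, $a\in\Z$, have a fixed point in its universal covering. Hence $\eta$ induces a fixed point free homeomorphism $g$ of some finite covering of $\mathbb{A}$. Theorem \ref{thm:PB} yields an essential simple closed curve $\sigma$ disjoint from $g(\sigma)$. After a small perturbation, $\sigma$ is smooth and lies in the interior, which is a covering space of $S$. The curves $\sigma$ and $g(\sigma)$ bound a compact annulus of positive $d\lambda$-area. But $g$ lifts a power of $f$, so by Stokes' theorem and \eqref{eq:exact} this area equals
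\[
\Big|\int_\sigma (g^*\lambda-\lambda)\Big|=0 .
\]
This contradiction proves the lemma.
\end{proof}

\subsection{Proof of the Structure Theorem}

Let $P$ be a full Seifert piece. Its preimage $\widetilde P\subseteq\Sigma$ is a connected Seifert manifold, and $\varphi$ permutes its oriented fibres. Let $B_P$ be the closed oriented surface obtained from the base of $\widetilde P$ by collapsing each boundary circle to a point. Then $\varphi$ induces an orientation preserving homeomorphism $\overline\varphi$ of $B_P$ with $\overline\varphi^m=\mathrm{id}$.

\begin{proposition}\label{prop:base}
The map $\overline\varphi$ is not the identity on $B_P$. Its fixed points are in bijection with the full tubes adjacent to $P$.
\end{proposition}

\begin{proof}
Fixed points among the collapsed circles correspond to full boundary tori of $P$. The piece on the other side of such a torus is full, so it is a tube by Lemma \ref{lem:annular}. Conversely, the boundary of a full tube is full.

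If $\overline\varphi$ were the identity, all boundary tori of $P$ would be full. Then $M$ would be the union of $P$ and full tubes, contradicting (K2). So $\overline\varphi$ is not the identity, and being periodic and orientation preserving, it has finitely many fixed points.

Any remaining fixed point corresponds to a full fibre of $P$. The regular fibres are mutually homotopic and infinite in number, so none of them is full. Let $\gamma$ be the class of an exceptional fibre. A periodic map is an isometry of some hyperbolic metric with geodesic boundary. Hence the lift of a power of $F$ corresponding to $\gamma$ acts on a lifted periodic component as a nontrivial rotation of finite order. The points of the limit set of this component are thus periodic under $\gamma$ with minimal period greater than one. By Lemma \ref{lem:brouwer} the class $\gamma$ is realised, and by \eqref{eq:none} the fibre is not full.
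\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By (K1), symmetric orbits are in bijection with full tubes. A full tube is adjacent to exactly one piece. That piece is full, and so it is a Seifert piece by Lemma \ref{lem:pA}. By Proposition \ref{prop:base}, alternative (b) holds for the disjoint union $B$ of the surfaces $B_P$ over all full Seifert pieces $P$.
\end{proof}

To relate $B$ to the topology of $\Sigma$, let $\mathcal G$ be the graph whose vertices are the components of the preimages of the pieces and whose edges are the tori between them.

\begin{lemma}\label{lem:topology}
The $\Z_m$-module $\Ho_1(\mathcal G;\Q)$ is a quotient of $\Ho_1(\Sigma;\Q)$, and the number of components of $B$ is
\[
1-\operatorname{tr}\big(\varphi_*|\Ho_1(\mathcal G;\Q)\big).
\]
If $b_1(\Sigma)\leq 1$, then every component of $B$ is a sphere.
\end{lemma}

\begin{proof}
The collapsing map $\Sigma\to\mathcal G$ can be chosen equivariant, and it is surjective on fundamental groups. The map $\varphi$ preserves the type of a vertex, so it inverts no edge. Its fixed vertices are the full pieces. By Lemmas \ref{lem:pA} and \ref{lem:annular}, each component of the fixed subgraph is a star, with a full Seifert piece at its centre and full tubes as leaves. The Euler characteristic of the fixed subgraph is therefore the number of components of $B$. It equals the Lefschetz number of $\varphi$ on $\mathcal G$.

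Suppose that some $B_P$ has positive genus. Choose two simple closed curves in the regular part of the base which cross exactly once. Each has a lift to a loop in $\widetilde P$ which crosses the vertical torus over the other curve once and can be pushed off the torus over itself. The two tori are thus independent in $\Ho_2(\Sigma;\Q)$, and $b_1(\Sigma)\geq 2$.
\end{proof}

\section{The Twisted Dual Action Functional}\label{sec:dual}

In this section we prepare the proof of Theorem \ref{thm:higher}. We replace the twisted Rabinowitz action functional by a twisted version of Viterbo's dual functional \cite{Vit}. It detects the same orbits, and classical Smith theory applies to its sublevel sets. We then estimate the critical groups and the lifetime of cohomology classes.

Throughout, $\Sigma$, $\varphi$ and $\Gamma$ are as in Theorem \ref{thm:higher}, and there are only finitely many symmetric orbits. Cohomology has coefficients in a prime field $\F_\ell$.

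\subsection{Definition and Reduction}

Let $H$ be positively homogeneous of degree two with $\Sigma=H^{-1}(1)$, and let $L$ be a Lipschitz constant for $\nabla H$. On the real Hilbert space
\[
\mathcal H:=\{w\in L^2_{\mathrm{loc}}(\R,\C^n): w(t+1)=\varphi w(t)\}
\]
the operator $D:=-i\,d/dt$ is self-adjoint, with compact resolvent and spectrum in $\frac{2\pi}{m}\Z$. Let $\Spec$ be the set of $T>0$ for which
\begin{equation}\label{eq:orbit}
Dz=T\nabla H(z)
\end{equation}
has a nonzero solution $z\in\mathcal H$. Other values of $T$ are called \emph{regular}. A symmetric orbit $x$ with minimal period $a_x$ under the flow of $H$ contributes to $\Spec$ an arithmetic progression with difference $a_x$, contained in $\frac{a_x}{m}\Z$.

\begin{definition}[Twisted Dual Action Functional]
Let $\kappa\geq 4LT$ with $\kappa/\pi$ irrational. Denote by $K_T^*$ the Legendre transform of the strongly convex function $K_T(z):=TH(z)+\frac\kappa2|z|^2$. Define
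\[
\Psi_{T,\kappa}\colon\mathcal H\to\R,\qquad
\Psi_{T,\kappa}(w):=\int_0^1K_T^*(w)\,dt-\frac12\big\langle (D+\kappa)^{-1}w,w\big\rangle .
\]
\end{definition}

This functional is positively homogeneous of degree two. Its critical points correspond to the solutions of \eqref{eq:orbit} through $z=\nabla K_T^*(w)$. It is invariant under the circle $\R/m\Z$ of time shifts. It is also invariant under $\Gamma$, where an antiunitary $\gamma$ acts by $(\gamma w)(t):=\gamma w(-t)$.

Let $E\subseteq\mathcal H$ be the sum of the eigenspaces of $(D+\kappa)^{-1}$ with eigenvalue at least $1/(2\kappa)$. This space is finite-dimensional, and $\Psi_{T,\kappa}$ is strongly convex along $E^\perp$. Put
\[
\psi_T(y):=\min_{u\in E^\perp}\Psi_{T,\kappa}(y+u),\qquad M_T:=\{y\in E:\|y\|=1,\ \psi_T(y)<0\}.
\]
Then $M_T$ is equivariantly homotopy equivalent to $\{\Psi_{T,\kappa}<0\}$. The function $\psi_T(y)$ is of class $C^1$ in $(T,y)$, and $\partial_T\psi_T(y)<0$ for $y\neq 0$. So for fixed $\kappa$, the sets $M_T$ are the sublevel sets of the $C^1$-function $\theta$ defined by $\psi_{\theta(y)}(y)=0$. By Euler's identity, the critical set of $\theta$ at level $T$ consists of one circle for each symmetric orbit contributing $T$ to $\Spec$. We study the graded vector spaces
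\[
A(T):=\Ho^*(E,M_T).
\]
The circle $\R/m\Z$ has no fixed point in $M_T$, because $\varphi$ fixes no nonzero vector. Hence $\chi(M_T)=0$, and for regular $T$ we obtain
\begin{equation}\label{eq:euler}
\chi(A(T))=1 .
\end{equation}

\subsection{Critical Groups}

Let $\mathcal C(x,T)$ be the cohomological critical group of $\theta$ on a slice to the critical circle belonging to $x$ at level $T$. Let $\mu_x$ be the mean Conley--Zehnder index of $x$ divided by $a_x$. Fix a number $\sigma_0>8L$ which is not a rational multiple of any $2\pi/a_x$.

\begin{lemma}\label{lem:local}
There are constants $0<\varepsilon<L$ and $C_0$, independent of $\ell$, and integers $d(\kappa)$ with the following property. If $|\kappa/T-\sigma_0|<\varepsilon$, then $\mathcal C(x,T)$ has dimension at most $C_0$ and vanishes in all degrees at distance more than $C_0$ from $d(\kappa)+\mu_xT$.
\end{lemma}

\begin{proof}
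Let $w$ be the minimiser defining $\psi_T(y)$. Then $z=\nabla K_T^*(w)$ differs from $(D+\kappa)^{-1}w$ by an element of $E$, so it depends continuously on $(T,y)$ in the $H^1$-topology. Near a critical circle $z$ vanishes nowhere. Thus $\theta$ is smooth there by the implicit function theorem, as in \cite{Vit}.

The Morse index of $\theta$ is the index at $s=1$ of the form
\[
u\mapsto\big\langle (sTH''(z)+\kappa)^{-1}u,u\big\rangle-\big\langle (D+\kappa)^{-1}u,u\big\rangle .
\]
Let $d(\kappa)$ be its index at $s=0$. Up to endpoint terms bounded in terms of $n$, the difference is the spectral flow of $sTH''(z)-D$. By \cite{RS}, this is the Maslov index of the linearised flow relative to the graph of $\varphi$, which equals $\mu_xT+O(1)$. The nullity is at most $2n$. The statement on degrees now follows from the shifting theorem \cite{GM}.

To bound the dimension, choose $N_x\geq 1$ such that every periodic solution of the linearised equation along $x$ has period $N_xa_x$. The isotropy group of the critical circle is cyclic, generated by the shift by $a_x/T$. The subgroup of its $N_x$-th powers fixes the kernel of the Hessian pointwise. By the equivariant splitting lemma, restricting $\theta$ to the fixed set of this subgroup changes the critical group only by a shift of degree.

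Now rescale time by $T$. The fixed subspace becomes a space of loops whose period is $N'a_x$ for a divisor $N'$ of $N_x$, and which satisfy $w(t+T)=\varphi w(t)$. Since $T\in\frac{a_x}{m}\Z$, only finitely many such spaces occur. On each of them, the functional is a positive multiple of the dual functional of $H+\frac\sigma2|z|^2$ with $\sigma=\kappa/T$. For $\sigma$ close to $\sigma_0$, the operator $D+\sigma$ is invertible on all these spaces, and the critical circle stays uniformly isolated because the underlying differential equation does not depend on $\sigma$. By homotopy invariance of critical groups \cite{Cha}, only finitely many integral critical groups occur up to shift. They are finitely generated, which gives a bound independent of $\ell$.
\end{proof}

From now on $|\kappa/T-\sigma_0|<\varepsilon$ is assumed for all values of $T$ under consideration. For $T\in\Spec$, write $T\pm$ for nearby regular values above and below $T$. The contribution of $x$ to $\Ho^*(M_{T+},M_{T-})$ is the cohomology of a mapping torus, namely that of a generator of the isotropy group acting on the local pair in the slice. Its dimension is at most $2C_0$, and it lives in the degrees allowed by Lemma \ref{lem:local} and the next one.

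\subsection{Uniform Vanishing}

The following lemma is an analogue of the bound on the boundary depth of symplectic homology, compare \cite{GS}.

\begin{lemma}[Uniform Vanishing]\label{lem:vanishing}
There is a constant $C$, depending only on $H$, such that $A(T')\to A(T)$ is zero whenever $T$ and $T'\geq T+C$ are regular.
\end{lemma}

\begin{proof}
We show that $M_{T'}$ is nonempty and that $M_T\hookrightarrow M_{T'}$ is null-homotopic.

\emph{Step 1: Reparametrisation.} Put $I_1:=[0,\frac12]$, $I_2:=[\frac12,1]$ and $\chi_i^r:=1-r+2r\mathbf 1_{I_i}$ for $r\in[0,1]$. The dual functional and its reduction are defined in the same way for the time-dependent Hamiltonians
\[
T\chi_1^rH\leq\big(T\chi_1^r+(T'-T)\chi_2^r\big)H .
\]
Their time-one maps do not depend on $r$. So zero is a regular value of both reduced functions on the unit sphere of $E$ for every $r$, and the negative sets form locally trivial families. It therefore suffices to treat $r=1$.

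Let $\Psi^s$ be the dual functional of $2T\mathbf 1_{I_1}H+\frac s2\mathbf 1_{I_2}|z|^2$. We fix $s:=26\pi$ and choose $C$ with $2CH\geq\frac s2|z|^2$. Then our inclusion factors through $\{\Psi^0<0\}\hookrightarrow\{\Psi^s<0\}$.

\emph{Step 2: New negative directions.} Write $w=(w_1,w_2)\in L^2(I_1)\oplus L^2(I_2)$, and let $R$ be the compression of $(D+\kappa)^{-1}$ to $L^2(I_2)$. Then
\[
\Psi^s(w)=G(w_1)-\langle b(w_1),w_2\rangle+q_s(w_2),\qquad
q_s(w_2):=\frac{\|w_2\|^2}{2(\kappa+s)}-\frac12\langle Rw_2,w_2\rangle ,
\]
and the same formula, with the same $G$ and $b$, holds for $\Psi^0$. The vector $b(w_1)$ lies in the kernel $W$ of $D+\kappa$ on $I_2$, which has real dimension $2n$.

The operator $R$ differs from the periodic inverse of $D+\kappa$ on $I_2$ by an operator with values in $W$. The periodic inverse has the eigenvalues $(\kappa+4\pi k)^{-1}$, $k\in\Z$, each of multiplicity $2n$. Let $V$ be the sum of the eigenspaces of $R$ with eigenvalue strictly between $(\kappa+s)^{-1}$ and $\kappa^{-1}$. By interlacing, $\dim V\geq 12n-4n>4n$. On $V$ the form $q_0$ is positive definite and $q_s$ is negative definite.

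\emph{Step 3: Contraction.} Move the $V$-component of $w_2$ linearly to the value which minimises $\Psi^0$. This deforms $\{\Psi^0<0\}$ within itself. The minimiser depends linearly on $b(w_1)$, so it lies in a fixed subspace $V'\subseteq V$ of dimension at most $2n$. Choose $0\neq\zeta\in V$ orthogonal to $W$ and $q_s$-orthogonal to $V'$. For every deformed $w$ and every $u\in[0,1]$ we have
\[
\Psi^s\big((1-u)w+u\zeta\big)=(1-u)^2\Psi^s(w)+u^2q_s(\zeta)<0 .
\]
This contracts the image to the point $\zeta\in\{\Psi^s<0\}$.
\end{proof}

By Lemma \ref{lem:vanishing}, $A(T)$ embeds into $\Ho^*(M_{T'},M_T)$ for any regular $T'\in[T+C,T+C+1]$. The number of critical circles between these levels is bounded, so Lemma \ref{lem:local} gives the following.

\begin{corollary}\label{cor:bounded}
There is a constant $C_1$, independent of $\ell$, $\kappa$ and $T$, such that for regular $T$ we have $\dim A(T)\leq C_1$, and every degree occurring in $A(T)$ is within $C_1$ of $d(\kappa)+\mu_xT$ for some symmetric orbit $x$.
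\end{corollary}

\section{Applications}\label{sec:applications}

We now prove the remaining theorems of the introduction. The first two follow from Section \ref{sec:three} and the third from Section \ref{sec:dual}.

\subsection{Two or Infinitely Many Symmetric Orbits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are finitely many symmetric orbits. In case (a) of Theorem \ref{thm:structure} there are two. In case (b), Lemma \ref{lem:topology} shows that $B$ is a single sphere. A nontrivial orientation preserving periodic homeomorphism of the sphere has exactly two fixed points. For the statement on lens spaces, apply this to the universal covering.
\end{proof}

\begin{example}\label{ex:ellipsoid}
Let $\varphi$ be a diagonal unitary map of $\C^2$ generating a free $\Z_m$-action on the ellipsoid $|z_1|^2+m|z_2|^2=1$. Up to rescaling time, the flow is $(e^{it}z_1,e^{imt}z_2)$. If $\varphi$ acts on an orbit with $z_1\neq 0$ as the shift by $t$, then $e^{imt}=1$, and so $z_2=0$. Thus all orbits are closed, but only two are symmetric. On the round sphere with $\varphi=e^{2\pi i/m}$, every orbit is symmetric.
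\end{example}

\begin{corollary}
On a closed connected contact three-manifold with finite fundamental group, every free homotopy class contains a closed Reeb orbit, possibly iterated.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to a deck transformation $\varphi\neq\mathrm{id}$ of the universal covering. A symmetric orbit satisfies $x(t+T)=\varphi(x(t))$ for some $T>0$, and $x|_{[0,T]}$ projects to a closed orbit in the class of $\varphi$. The trivial class contains an iterate of any closed orbit.
\end{proof}

The next statement applies to the regularised Stark--Zeeman systems of \cite[Section~5.2]{Bah} whenever the energy hypersurface is of contact type.

\begin{corollary}
Let $\varphi$ be a symmetry of order two of a contact form on $\mathbb S^1\times\mathbb S^2$ with quotient $\mathbb{RP}^3\#\mathbb{RP}^3$. Then the number of symmetric orbits is two, four or infinite.
\end{corollary}

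\begin{proof}
The map $\varphi$ acts by $-1$ on $\Ho_1(\mathbb S^1\times\mathbb S^2;\Q)=\Q$. So in case (b) of Theorem \ref{thm:structure}, the surface $B$ consists of one or two spheres by Lemma \ref{lem:topology}.
\end{proof}

\subsection{A Forcing Theorem}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
Let $m$ be a power of the prime $p$, and suppose that there is exactly one symmetric orbit. By Theorem \ref{thm:structure}, a nontrivial cyclic $p$-group $G$ acts effectively on a closed connected oriented surface, preserving the orientation, with exactly one fixed point. The quotient map is a branched covering, and its local monodromies have sum zero in $G$. A local monodromy generates $G$ if and only if the branch point is the image of a fixed point. Thus exactly one of them is nonzero in $G/pG$, which is impossible.

Now let $m=ab$ with coprime $a,b>1$. Write $1=u+v$ in $\Z_m$ with $u\in a\Z_m$ and $v\in b\Z_m$. Let $B$ be a $\Z_m$-covering of a surface of genus two, branched over three points with monodromies $1$, $-u$ and $-v$. It is connected, and the generator of $\Z_m$ has exactly one fixed point on it. Choose an invariant hyperbolic metric. The Levi-Civita connection form is an invariant contact form on the unit tangent bundle of $B$, and $\Z_m$ acts freely there. The Reeb orbits are the fibres, and exactly one of them is symmetric.
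\end{proof}

\subsection{Infinitely Many Symmetric Orbits in Higher Dimensions}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Assume that there are finitely many symmetric orbits and that a prime $q$ divides the length of every $\Gamma$-orbit of them. We show that $q$ divides $\chi(A(T))$ for some regular $T$, contradicting \eqref{eq:euler}.

Choose $\delta>0$ such that every interval of length one contains an interval of length $\delta$ disjoint from $\Spec$. Choose $T_0$ large and $\kappa_0$ close to $\sigma_0T_0$ with $\kappa_0/\pi$ irrational. Then for every prime $\ell$ and every $k\geq 0$, the results of Section \ref{sec:dual} apply to
\[
\kappa=\ell^k\kappa_0,\qquad \ell^kT_0\leq T\leq\ell^k(T_0+1)+C+1 .
\]
Let $\Lambda$ be a large constant, and let $\ell\equiv 1\pmod m$ be a prime which is large compared with $\Lambda$.

\emph{Step 1: A long interval on which the Smith inequality is an equality.} The elements of $\mathcal H$ fixed by $\Z_\ell\subseteq\R/m\Z$ are those of the form $w(t)=u(\ell t)$ with $u\in\mathcal H$, and
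\[
\Psi_{T,\kappa}(w)=\ell^{-1}\Psi_{T/\ell,\kappa/\ell}(u).
\]
For regular $T\in\ell^k(T_0,T_0+1)$, let $\beta_k(T)$ be the dimension of $A(T)$ for $\kappa=\ell^k\kappa_0$. The Smith inequality \cite[Chapter~VII]{Bre} gives $\beta_{k+1}(\ell T)\geq\beta_k(T)$ whenever $\ell T$ is regular.

By Corollary \ref{cor:bounded}, the numbers $\beta_k(T)$ have a maximum. It is attained on some open interval, and hence at all regular points of the images of this interval under multiplication by powers of $\ell$. One of these images contains an interval $J$ of length $\delta$ disjoint from $\Spec$. We work on the interval $I:=\ell J$, with the corresponding value of $\kappa$.

For regular $T\in I$, the pair $(E,M_T)$ and its fixed pair have cohomology of the same dimension. By \cite[Section~VII.1]{Bre}, it follows that
\[
\Ho^*_{\Z_\ell}(E,M_T)\cong A(T)\otimes\Ho^*(B\Z_\ell),
\]
and that restriction to the fixed pair is injective.

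\emph{Step 2: Crossing a critical level.} Let $T\in I\cap\Spec$. Since $T/\ell$ is regular, the fixed pairs at $T-$ and $T+$ are homotopy equivalent. Thus the restriction map from $T+$ to $T-$ is injective, and the sequence
\[
0\to\Ho^*_{\Z_\ell}(E,M_{T+})\to\Ho^*_{\Z_\ell}(E,M_{T-})\to\Ho^*_{\Z_\ell}(M_{T+},M_{T-})\to 0
\]
is exact. Moreover, $\Z_\ell$ acts freely on the critical circles, so their isotropy groups have order prime to $\ell$.

Let $e_{x,T}(t)$ be the Poincar\'e polynomial of the part of $\mathcal C(x,T)$ invariant under the isotropy group. The local pair at the critical circle and its quotient by $\Z_\ell$ are both mapping tori of generators of this group. So both have Poincar\'e polynomial $(1+t)e_{x,T}$. The Poincar\'e series of $B\Z_\ell$ is $1/(1-t)$. If $P_T$ denotes the Poincar\'e polynomial of $A(T)$, we conclude that
\begin{equation}\label{eq:jump}
P_{T-}-P_{T+}=(1-t^2)\sum_xe_{x,T}.
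\end{equation}
Both $e_{x,T}$ and $\mu_x$ depend only on the $\Gamma$-orbit of $x$.

\emph{Step 3: Separating the slopes.} Choose regular $T,T'\in I$ with $\Lambda\leq T'-T\leq\Lambda+1$. Between these levels, all degrees which occur are within $O(\Lambda)$ of one of the numbers $d(\kappa)+\mu_xT$. As $T\geq\ell T_0$ and $\ell$ is large, the ranges belonging to different values $\mu$ of $\mu_x$ are far apart. We denote the part of a polynomial in the range of $\mu$ by a superscript. Summing \eqref{eq:jump} gives
\begin{equation}\label{eq:sum}
P^\mu_T-P^\mu_{T'}=(1-t^2)e^\mu,\qquad e^\mu:=\sum_{\mu_x=\mu}\ \sum_{T<T''<T'}e_{x,T''}.
\end{equation}
Every coefficient of $e^\mu$ is divisible by $q$. The same identity on subintervals shows that $P^\mu_{T''}(-1)$ is independent of the regular value $T''\in[T,T']$. Comparing coefficients in \eqref{eq:sum}, we find
\begin{equation}\label{eq:coefficients}
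e^\mu_i=\sum_{k\geq 0}\big(P^\mu_{T,i-2k}-P^\mu_{T',i-2k}\big).
\end{equation}

\emph{Step 4: Divisibility.} Suppose that $\mu\neq 0$. By Corollary \ref{cor:bounded}, for large $\Lambda$ there is an even $i$ such that $i$ and $i+1$ separate the degrees occurring in $P^\mu_T$ from those occurring in $P^\mu_{T'}$. Then \eqref{eq:coefficients} yields
\[
e^\mu_i-e^\mu_{i+1}=\pm P^\mu_T(-1),
\]
so $q$ divides $P^\mu_T(-1)$.

Suppose that $\mu=0$. Then $P^0_T$ and $P^0_{T'}$ are supported within $C_1$ of $d(\kappa)$. By \eqref{eq:sum} and \eqref{eq:coefficients}, $e^0(1)$ is bounded independently of $\Lambda$. The polynomials $e_{x,T''}$ have nonnegative coefficients. So for large $\Lambda$ there is a subinterval of $[T,T']$ of length $C+2$ on which they all vanish for the orbits with $\mu_x=0$. Lemma \ref{lem:vanishing} gives $P^0_{T''}=0$ for regular $T''$ near its left end. Hence $P^0_T(-1)=0$.

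Summing over $\mu$, we see that $q$ divides $P_T(-1)=1$. This contradiction proves the first statement.

For the second statement take $\Gamma:=\langle j\rangle\cong\Z_4$, and note that $j\varphi j^{-1}=\varphi^{-1}$. The map $j$ reverses the Reeb flow, so it would have a fixed point on any closed orbit that it preserves. But $j^2=-1$ has no fixed point on $\Sigma$. Thus every $\Gamma$-orbit of symmetric orbits has even length, and there must be infinitely many symmetric orbits.
\end{proof}

\section{Further Steps}\label{sec:further}

We close with two problems that our methods do not reach.

\subsection{Higher-Dimensional Lens Spaces}

The proof of Theorem \ref{thm:main} rests on Birkhoff sections and Nielsen--Thurston theory, so it is confined to dimension three. The proof of Theorem \ref{thm:higher} works in every dimension, but without an additional symmetry it yields only one symmetric orbit. Theorem \ref{thm:forcing} suggests studying prime power orders first. The basic case is whether every contact form on the standard $\mathbb{RP}^{2n-1}$, $n\geq 3$, has two simple noncontractible closed orbits.

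\subsection{Stable Hypersurfaces}

In Section \ref{sec:three} the contact condition enters through Theorems \ref{thm:two} and \ref{thm:birkhoff} and through the identity \eqref{eq:exact}. It is natural to ask whether Theorem \ref{thm:structure} has a counterpart for the three-dimensional twisted stable hypersurfaces of \cite{Bah}. In that setting the flux through a reducing annulus need not vanish, so Lemma \ref{lem:annular} would need a replacement.

\end{document}
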